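# Oscillatory screening of the dc electric field in doped multiple quantum wells derived from the many-electron Hamiltonian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oscillatory screening in multiple quantum wells has so far been described by models that give each well its own equation of state. We derive it from the Hamiltonian of Coulomb-interacting electrons, keeping all correlations within and between the wells. For every number $L$ of doped wells there is an explicit range of strong coupling and low temperature in which the induced charge alternates in sign through the whole stack. In the same range, the induced field in the deepest barrier changes sign at least $L$ times as the bias grows. The proof uses the recently established universal optimality of the triangular lattice. In undoped, electron–hole symmetric wells, by contrast, the linear response of the buried field is never reversed.

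---

Screening in a degenerate electron system is governed by the ratio of the Fermi energy to the Coulomb energy. For a 2D layer of density $n_0$ this ratio is of order $\alpha=a_0n_0^{1/2}$, where $a_0=\varepsilon\hbar^2/me^2$ is the effective Bohr radius. A stack of layers with period $D$ has a second parameter, $x=Dn_0^{1/2}$. At $\alpha\ll1$ the compressibility of a layer is negative [1], so the layer takes up more charge than is needed to cancel an applied field.

A single reversal of this kind has been observed in double and triple quantum wells [2,3]. Related phenomena include exchange-driven staging [4] and the oscillating charge inversion of adsorbed ions [5]. In graphene stacks, charge oscillations arise from interlayer hopping [6].

Savkin *et al.* [7] reported a stronger effect in Si-SiO$_2$ multiple quantum wells (MQW), where hopping is negligible: the field in the buried layers oscillates with bias. Their model removes the self-action of each well from the mean field. At zero temperature and bandgap, with uniform $\varepsilon$, it gives the potential $C_1A^l+C_2A^{-l}$ in well $l$, where

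$$A=\frac{1-\sqrt g}{1+\sqrt g},\qquad g=D/a_0 .\tag{1}$$

This model neglects correlations between wells, as do theories built on the compressibility of separate layers [8]. Such correlations can change the capacitance qualitatively [9], and their quantum part decays only as a power of distance [10]. They could therefore overwhelm an oscillation that decays exponentially with depth. To our knowledge, repeated oscillations have not been shown to occur for the actual Coulomb Hamiltonian.

In this paper we prove that they do occur, for an arbitrary number of wells, and we locate them on the bias axis. We also find the value of $g$ that replaces $D/a_0$ at strong coupling.

The structure consists of $L\ge2$ wells of zero width at $z=lD$, in a uniform dielectric. Each well contains spin-1/2 electrons and a uniform donor density $n_0$. The gate at $z=0$ and the substrate at $z=(L+1)D$ are ideal conductors. As in [7], there is no tunneling term, and all wells share the Fermi level $\mu$ of the substrate. We set $e^2/\varepsilon=1$ and take a periodic square of area $S$ in the plane.

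Let $u=-eU_0$, where $U_0$ is the bias voltage. For electron densities $n_l$, the plane-averaged potential energy $\varphi_l$ of an electron obeys

$$2\varphi_l-\varphi_{l-1}-\varphi_{l+1}=4\pi D(n_l-n_0),\qquad \varphi_0=u,\quad\varphi_{L+1}=0.\tag{2}$$

The buried field, in the barrier next to the substrate, is $E^{DC}=-\varphi_L/eD$.

Put $\rho_l(\mathbf q)=S^{-1}\sum_je^{-i\mathbf q\cdot\mathbf r_j}$, summed over the electrons of well $l$, and $\hat n_l=\rho_l(0)$. The grand-canonical Hamiltonian is

$$H=K+S\,[\mathcal E(\hat n)+W],\qquad K=-\frac{a_0}{2}\sum_j\nabla_j^2 .\tag{3}$$

Here $\mathcal E$ is the capacitor energy, the quadratic function with $\partial\mathcal E/\partial n_l=\varphi_l-\mu$. The rest of the Coulomb energy, including image forces, is

$$W=\lim_{\eta\to0}\frac12\Big[\sum_{\mathbf q\ne0}\sum_{l,l'}e^{-\eta q^2}V_{ll'}(q)\rho_l(\mathbf q)\rho_{l'}(-\mathbf q)-\sqrt{\frac{\pi}{4\eta}}\sum_l\hat n_l\Big],\tag{4}$$

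$$V_{ll'}=V_{l'l}=\frac{4\pi\sinh (qlD)\,\sinh [q(L+1-l')D]}{q\sinh [q(L+1)D]},\qquad l\le l'.$$

The last term of (4) removes the bare self-energy of each electron. Averages refer to the Gibbs state at temperature $T$, or to any ground state if $T=0$.

An isolated triangular lattice of electrons on a neutralizing background has energy per unit area $w(n)=-cn^{3/2}$, with $c=1.9605$ [11]. Define $\varepsilon_F=\pi a_0n_0$ and

$$\Phi=\tfrac32cn_0^{1/2},\qquad \gamma=\frac{\Phi}{8\pi Dn_0}\approx\frac{0.117}{x},\qquad 
\delta^2=L\Big[e^{-4x}+\frac{16\alpha^{1/2}+3\alpha T^2/\varepsilon_F^2}{x}\Big].\tag{5}$$

We assume $x\ge10$, so that $\gamma<0.012$. We also assume $\alpha\le10^{-3}$ and $|\mu+\Phi|\le\Phi/4$.

The main result is the following. *Suppose that*

$$\delta\le\gamma^L/(5\sqrt L).\tag{6}$$

*Then there are biases $u_0<u_1<\dots<u_L$, with $u_0=\mu+\Phi$ and*

$$u_k=2\pi Dn_0\,k\,(k-\tfrac18-\theta_k),\qquad0\le\theta_k\le4\gamma\qquad(k\ge1),\tag{7}$$

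*such that for all sufficiently large $S$ and all $1\le k\le l\le L$*

$$(-1)^{l-k+1}\big[\langle\hat n_l\rangle_{u_k}-\langle\hat n_l\rangle_{u_0}\big]\ge\tfrac13\,n_0\gamma^{\,l-k},\tag{8}$$

$$(-1)^{L-k}\big[\langle E^{DC}\rangle_{u_k}-\langle E^{DC}\rangle_{u_0}\big]\ge\frac{4\pi en_0}{5\varepsilon}\,\gamma^{\,L-k+1}.\tag{9}$$

*The induced field $\langle E^{DC}\rangle_u-\langle E^{DC}\rangle_{u_0}$ changes sign at least $L$ times for $u>u_0$.*

Equation (8) describes the oscillation in space, and Eq. (9) the oscillation with bias. Condition (6) can be met for every $L$. One first chooses $x$ with $4x>2L\ln(8.55x)+\ln(25L^2)$, for example $x=10$ for three wells or $x=150$ for forty. Then (6) holds for all sufficiently small $\alpha$ and all $0\le T\le\varepsilon_F$.

To prove the result, we bound the energy from below and from above. These bounds pin the true densities to the solutions of a difference equation, which we then analyze. No crystalline order of the true state is assumed.

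The lower bound starts by decoupling the wells. Solving the Laplace equation in each barrier shows that $V^{-1}$ equals $q/(4\pi\sinh qD)$ times a tridiagonal matrix, with $2\cosh qD$ on the diagonal and $-1$ beside it. The eigenvalues of that matrix lie between $0$ and $2\cosh qD+2$. Hence, as a quadratic form,

$$V(q)\ge v(q)\equiv\frac{2\pi}{q}\tanh\frac{qD}2=\frac{8\pi}{D}\sum_{j=0}^\infty\frac1{q^2+(2j+1)^2\pi^2/D^2}.\tag{10}$$

Physically, (10) corresponds to inserting a grounded plane in the middle of each barrier.

Next we use the universal optimality of the triangular lattice, conjectured by Cohn and Kumar [12] and proved in [13]. It states that the triangular lattice minimizes the energy per particle, among all locally finite planar configurations of the same density, for every nonnegative completely monotone function of the squared distance. Density and energy are defined through large centered discs. We need only periodic configurations and Gaussian potentials. For these, Poisson summation turns the theorem into

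$$\sum_{\mathbf q\neq0}e^{-sq^2}|\rho_l(\mathbf q)|^2\ge\hat n_l^2\sum_{\mathbf G\ne0}e^{-sG^2},\qquad s>0,\tag{11}$$

where $\mathbf G$ runs over the reciprocal of the triangular lattice of density $\hat n_l$.

For a single layer, the passage from Gaussians to Coulomb energies is known [13,14]. It applies to $v$ as well, because the series in (10) shows that $e^{-\eta q^2}v(q)$ is a positive superposition of the functions $e^{-sq^2}$. Inserting (10) and (11) into (4), we find for *every* electron configuration

$$W\ge\sum_l\,[w(\hat n_l)-R(\hat n_l)],\qquad R(n)=n^2\sum_{\mathbf G\ne0}\frac{2\pi}{G\,(e^{GD}+1)}.\tag{12}$$

The remainder $R$ comes from the difference $2\pi/G-v(G)$.

To estimate $R$, note that the $j$th hexagonal shell of the reciprocal lattice contains $6j$ vectors. Their lengths are at least $jy/D$, where $y=\pi D(2\sqrt3\,n)^{1/2}$. Summing a geometric series gives $R\le(y/\pi D)^3/(e^y-1)$. The function $y^3/(e^y-1)$ is below both $y^2$ and $1.43$, and it decreases for $y\ge3$. Since $y\ge4.13x$ when $n\ge n_0/2$, we obtain

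$$R(n)\le\frac{1.11\,n}{D},\qquad R(n)\le\frac{0.05}{D^3},\qquad R(n)\le Dn_0^2e^{-4x}\ \ \text{if } n\ge\frac{n_0}2.\tag{13}$$

The upper bound comes from a trial state with prescribed densities $n_l\le25n_0/16$. In a well of density $n>0$, take a triangular lattice. Fit it to the periodic square by rounding its two reciprocal basis vectors to allowed wave vectors; the distortion vanishes as $S\to\infty$. At each site put one electron in the lowest Dirichlet mode of a disc of radius $b$, where $b^2=a_0^{1/2}n^{-3/4}$.

Because $\alpha\le10^{-3}$, the lattice constant exceeds $4b$. The orbitals are therefore disjoint, and their Slater determinant has no exchange terms. The kinetic energy per electron is $2.405^2a_0/2b^2<2.9a_0/b^2$.

Now shift the wells by independent, uniformly distributed in-plane vectors. The terms $l\ne l'$ of (4) average to zero. For the other terms we use $V_{ll}\le2\pi/q$, which leaves the energies of isolated layers.

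These energies exceed $w(n)$ only through the spread of the orbitals. For two sites a distance $r$ apart, the relative displacement $\boldsymbol\xi$ is isotropic, with $\xi\le r/2$ and $\langle\xi^2\rangle\le2b^2$. The Legendre expansion gives the angular average

$$\overline{|\mathbf r+\boldsymbol\xi|^{-1}}-\frac1r=\frac1r\sum_{j\ge1}P_{2j}(0)^2\Big(\frac\xi r\Big)^{2j}\le\frac{\xi^2}{3r^3},$$

since $P_{2j}(0)^2\le1/4$. Counting hexagonal shells again gives $\sum_{\mathbf r\ne0}r^{-3}\le\pi^2(2n/\sqrt3)^{3/2}$. The excess potential energy is thus below $4.1b^2n^{3/2}$ per electron. The grand potential $\Omega$ cannot exceed the trial energy, so

$$\Omega/S\le\mathcal E(n)+\sum_l\big[w(n_l)+7a_0^{1/2}n_l^{7/4}\big]+o(1).\tag{14}$$

Here and below, $o(1)$ refers to $S\to\infty$.

Temperature enters through $\Omega=\langle K\rangle-T\sigma+S\langle\mathcal E+W\rangle$, where $\sigma$ is the entropy. By the Gibbs variational principle, $\langle K\rangle-T\sigma$ is at least the grand potential of free fermions at zero chemical potential. That potential is $-S[L\pi T^2/12a_0+o(1)]$. Combining this with (14), and using $7(25/16)^{7/4}<16$ and $\pi^3/12<3$, we get

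$$\langle\mathcal E(\hat n)+W\rangle\le\mathcal E(n)+\sum_lw(n_l)+Dn_0^2\,(\delta^2-Le^{-4x})+o(1).\tag{15}$$

We now show that (12) and (15) determine the true densities. For a solution of (2), define $t_0,\dots,t_{L+1}$ by $\varphi_l-\mu=\Phi(1+t_l)$. Our assumption on $\mu$ means $|t_{L+1}|\le1/4$. Call the solution *admissible* if each well is of one of two kinds:

$$\text{occupied: }\ n_l=n_0(1+t_l)^2,\ \ |t_l|\le\tfrac14;\qquad\quad\text{empty: }\ n_l=0,\ \ t_l\ge0.\tag{16}$$

Take an admissible solution and put $\nu_l=\hat n_l-n_l$. The second-difference matrix in (2) has eigenvalues between $0$ and $4$, so the Hessian of $\mathcal E$ is at least $\pi D$. Together with (12), this gives

$$\mathcal E(\hat n)+W-\mathcal E(n)-\sum_lw(n_l)\ge\sum_lJ_l,$$

$$J_l=\frac{\pi D}2\nu_l^2+(\varphi_l-\mu)\nu_l+w(\hat n_l)-w(n_l)-R(\hat n_l).\tag{17}$$

In an occupied well, $\varphi_l-\mu=-w'(n_l)$ and $\sqrt{n_l}\ge7.5/D$. For every $\hat n_l\ge0$,

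$$w(\hat n_l)-w(n_l)-w'(n_l)\nu_l=-c\,\frac{\sqrt{\hat n_l}+\frac12\sqrt{n_l}}{(\sqrt{\hat n_l}+\sqrt{n_l})^2}\,\nu_l^2\ge-\frac{c\,\nu_l^2}{2\sqrt{n_l}}\ge-0.14D\nu_l^2 .$$

If $\hat n_l\ge n_0/2$, the third bound in (13) applies. Otherwise $|\nu_l|>n_0/16$, and the second bound gives $R\le0.002D\nu_l^2$. In both cases $J_l\ge D\nu_l^2-Dn_0^2e^{-4x}$.

In an empty well, $\nu_l=\hat n_l$ and $\varphi_l-\mu\ge\Phi>29/D$. We use the first bound in (13) and the inequality $c\nu_l^{3/2}\le D\nu_l^2/2+c^2\nu_l/2D$. They give $J_l\ge D\nu_l^2$.

Averaging (17) and comparing with (15), we conclude that any admissible solution satisfies

$$\sum_l\big\langle(\hat n_l-n_l)^2\big\rangle\le\delta^2n_0^2+o(1).\tag{18}$$

It remains to construct admissible solutions that oscillate. In terms of $t_l$, Eq. (2) reads

$$t_{l-1}-2t_l+t_{l+1}=\frac{1-n_l/n_0}{2\gamma}.\tag{19}$$

In an occupied well this becomes

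$$t_{l-1}+t_{l+1}=-B(t_l)\,t_l,\qquad B(t)=\frac{1+t/2}{\gamma}-2.\tag{20}$$

We construct one solution $t^{(k)}$ for each $k=0,\dots,L$. For $k=0$ we fix $t_0=0$, which corresponds to the bias $u_0$. For $k\ge1$ we fix $t_k=-1/4$, so that $n_k=9n_0/16$.

The wells with $k<l\le L$ are to be occupied. The continuous map $t_l\mapsto-(t_{l-1}+t_{l+1})/B(t_l)$ sends the cube $|t_l|\le1/4$ into the smaller cube $|t_l|\le\gamma$. By Brouwer's theorem, (20) has a solution with

$$|t_l^{(k)}|\le\gamma,\qquad k<l\le L.\tag{21}$$

For $k\ge1$, the wells with $l<k$ are to be empty. Equation (19) at $l=k$ gives

$$\frac7{32\gamma}-\frac12\le t_{k-1}-t_k\le\frac7{32\gamma}.$$

Each empty well increases this step by $1/2\gamma$. Hence $t_l>0$ for all $l<k$, and the solution is admissible. Summing the steps gives $t_0=-\frac14+k(t_{k-1}-t_k)+k(k-1)/4\gamma$. The corresponding bias $u_k=\Phi(t_0-t_{L+1})$ has the form (7).

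Now fix $k\ge1$ and let $d_l=t_l^{(k)}-t_l^{(0)}$. Subtracting the two equations (20), we find for $k<l\le L$

$$d_{l-1}+d_{l+1}=-B_ld_l,\qquad B_l=B\big(t_l^{(k)}+t_l^{(0)}\big),\qquad d_{L+1}=0.$$

By (21), $\gamma^{-1}-3\le B_l\le\gamma^{-1}-1$. The solution is $d_l=A_ld_{l-1}$, with $A_{L+1}=0$ and $A_l=-1/(B_l+A_{l+1})$. Downward induction gives

$$\gamma\le-A_l\le\frac{\gamma}{1-4\gamma},\qquad k<l\le L.\tag{22}$$

Since $d_k\le-\frac14+\gamma$, it follows that

$$(-1)^{l-k+1}d_l\ge0.23\,\gamma^{\,l-k},\qquad k\le l\le L.\tag{23}$$

The densities of the two solutions differ by $n_0(2+t_l^{(k)}+t_l^{(0)})d_l$, which is at least $0.39n_0\gamma^{l-k}$ in magnitude. By (18) and (6), passing to the true averages changes this difference by at most $0.4n_0\gamma^L$ for large $S$. This proves (8).

In units of $4\pi en_0/\varepsilon$, the buried fields of the two solutions differ by $-2\gamma d_L$. This has the sign $(-1)^{L-k}$ and magnitude at least $0.46\gamma^{L-k+1}$. By (2), the true field at each bias differs from that of the admissible solution by $-\sum_ll\langle\nu_l\rangle/[(L+1)n_0]$. The Schwarz inequality and (18) bound this error by $\delta\sqrt{L/3}+o(1)<0.12\gamma^L$. Subtracting two such errors proves (9).

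Finally, at sufficiently large $u$ the solution with all wells empty is admissible, and (18) shows that the buried field is then large and negative. The induced field alternates in sign along $u_1,\dots,u_L$ and is positive at $u_L$. It therefore changes sign at least $L$ times, which completes the proof.

The origin of the oscillations is seen by comparison with Hartree theory. There $n_l$ is a nonincreasing function of $\varphi_l$, and the maximum principle for (2) makes every $\varphi_l$ monotonic in $u$. In the correlated system, a well that loses electrons binds the remaining ones less strongly. The next well then gains electrons, the one after it loses some, and so on. As the bias grows, the depletion front advances and carries this staggered pattern with it. The buried field is reversed each time the front moves by one well.

For $|t_l|\ll1$, Eq. (20) is solved by $C_1A^l+C_2A^{-l}$ with $A$ of the form (1), but now

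$$g=\frac1{1-4\gamma}\approx\frac{1}{1-0.468/(Dn_0^{1/2})}.\tag{24}$$

In our regime $D/a_0=x/\alpha\gg1$, so Eq. (1) would predict almost undamped oscillations, $A\approx-1$. The actual ratio is $A\approx-\gamma$. The reason is that the equations of [7] subtract $\pi D(n_l-n_0)$ from the potential in well $l$, as if the excluded self-action extended over the barrier thickness. It actually extends over the distance between electrons, and $\gamma D$ is the magnitude of the known negative thickness of a correlated layer [1,9].

Doping plays an essential role. Equation (1) was obtained for the linear response of undoped wells, and in that case a reversal can be excluded at any coupling, without using (11). Let $n_0=0$, and let each well contain electrons and holes of equal mass, with any gap and with the Fermi level at midgap. Now $\rho_l$ is the difference of the electron and hole densities. Take any $T>0$, any $S$ and any finite cutoff on $q$ in the interaction. We claim that *for every $L\ge2$*

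$$\frac{d\langle\varphi_L\rangle}{du}\Big|_{u=0}\ge0.\tag{25}$$

A negative $A$ would make this derivative negative for odd $L$.

To prove (25), let $\hat\varphi_l$ solve (2) with densities $\hat n_l$ and $u=0$. The bias adds the term $uS\hat\varphi_1/4\pi D$, which commutes with $H$. Since $\langle\hat\varphi_l\rangle=0$ by charge symmetry,

$$\frac{d\langle\varphi_L\rangle}{du}\Big|_{u=0}=\frac{S}{4\pi DT}\Big[\frac TS\,V_{1L}(0)-\langle\hat\varphi_1\hat\varphi_L\rangle\Big],\qquad V_{1L}(0)=\frac{4\pi D}{L+1}.\tag{26}$$

We apply the Gaussian representation and reflection argument known for charge-symmetric gases [15]. Divide imaginary time into slices and decouple the interaction by a real Gaussian field $\psi$, which acts on electrons and holes as $\pm i\psi$. The covariance of each mode is proportional to the Dirichlet Green function of $q^2-\partial_z^2$. The field is therefore Markovian in $z$ and symmetric about the central plane of the stack.

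The hole determinant of each well is the complex conjugate of its electron determinant. Each well thus contributes a nonnegative weight that depends only on $\psi$ in its own plane. The resulting probability measure is still Markovian and mirror symmetric.

Let $\bar\psi_l$ be the average of $\psi$ over well $l$ and over time; its Gaussian covariance is $TV(0)/S$. Gaussian integration by parts identifies the bracket in (26) with $\langle\bar\psi_1\bar\psi_L\rangle$. Given the field on the central plane, $\bar\psi_1$ and $\bar\psi_L$ are independent and have equal means. Hence $\langle\bar\psi_1\bar\psi_L\rangle$ is the average of a square. The inequality persists as the number of slices tends to infinity, which proves (25).

The main result has a restricted range of validity. Condition (6) requires $\alpha$ to be exponentially small in $L$, far below the values reached in semiconductors. We expect that quantum interlayer forces [10] do limit the number of oscillations at fixed $\alpha$, but we have not proved this. Well width, dielectric contrast and disorder are not included, so we make no claim to fit the Si-SiO$_2$ data of [7].

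In conclusion, oscillatory screening has been derived for the full Coulomb Hamiltonian of a doped MQW structure with any number of wells. It appears both in space and as a function of bias, and it needs neither holes nor tunneling. The buried field is reversed once for each depleted well, and the amplitude falls by a factor close to $0.117/(Dn_0^{1/2})$ per period. Correlations between the wells are controlled by the explicit bound (18).
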